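\documentclass[prl,twocolumn,nofootinbib,amsfonts]{revtex4}
\usepackage{bm,amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dd}{\text{d}}

\begin{document}

\title{Sharp Constraints from Neutrino Splitting on Energy-Dependent Velocities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the width of neutrino splitting ($\nu\to\nu\nu\bar\nu$) for a velocity with an arbitrary dependence on the momentum. Whenever the velocity is nondecreasing, the width is $C\,G_F^2p^5[\bar v(p)-\bar v(p/3)]^3/24\pi^3$, where $\bar v=E/p$ and $1867/8505\le C\le1$. Both limits are optimal. Small Lorentz violating corrections to the weak vertex cannot reduce this width at leading order, nor that of electron-positron pair emission. A rise of the velocity at low energy makes neutrinos of much higher energy unstable, even if the velocity is constant there. If IceCube-170922A came from TXS~0506+056, a nondecreasing velocity grows by at most $1.3\times10^{-11}$ between 10\,MeV and 180\,TeV, and by at most $1.3\times10^{-13}$ between 1\,GeV and 180\,TeV. These limits assume no power law and nothing about the charged leptons. They are two and four orders of magnitude below those from times of flight.
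\end{abstract}

\maketitle

\section{Introduction}

The arrival of high-energy neutrinos from other galaxies is a demanding test of special relativity (SR). A very small change in the dispersion relation can open decay channels which SR forbids~\cite{CG99}, and the distances involved make even a tiny width observable. The main channels are pair emission, $\nu\to\nu e^+e^-$~\cite{CG11}, which compares the neutrino with the electron, and splitting, $\nu\to\nu\nu\bar\nu$~\cite{Mattingly,Maccione}, which probes the neutrino sector alone.

At the time of the OPERA anomaly, later traced to an instrumental error, Carmona and Cort\'es~\cite{CC} proposed to constrain a general velocity $v(p)=\dd E/\dd p$ through the estimate\footnote{We set $\hbar=c=1$.}
\be
\Gamma\sim\frac{3G_F^2}{4\pi^3}E^5(\bar v-1)^4,\quad
\bar v(p)=\frac1p\int_0^p\dd k\,v(k),
\label{old}
\ee
for the splitting width. They noted that it fails for a constant velocity, and left open the case of a velocity which rises and then levels off.

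The width has since been computed for particular dispersion relations. Ciuffoli \emph{et al.}~\cite{Ciuffoli} showed that splitting requires a group velocity above the phase velocity and that the width is cubic in the correction. They evaluated it for an energy which is linear in $p$, with a nonzero intercept, between 10 and 50\,GeV. Constant flavor dependent velocities were treated in Ref.~\cite{Somogyi}, and power laws in the collinear calculation of Ref.~\cite{collinear}. General dispersion relations have been considered for pair emission~\cite{Li,Mazon}, but the astrophysical limits from splitting~\cite{Stecker,CCR,Sasse} assume a power law. Rates of this kind also depend on how Lorentz violation enters the weak vertex~\cite{BL,Mazon}. Bezrukov and Lee~\cite{BL} asked whether some choice of vertex could reduce or cancel the leading term.

In this work we remove the power law assumption and obtain a lower bound which does not depend on the vertex. We derive the width for a general dispersion relation and turn it into optimal inequalities for all nondecreasing velocities. We then settle the case left open in Ref.~\cite{CC} and use astrophysical neutrinos to constrain the velocity at MeV and GeV energies.

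\section{Splitting width for a general dispersion relation}

We consider three flavors of massless neutrinos and their antineutrinos, all with the isotropic dispersion relation
\be
E(k)=\int_0^k\dd k'\,v(k'),\qquad |v-1|\le\eta\ll1 .
\ee
The function $v$ may have jumps. Energy and momentum are conserved in the usual way. We work at tree level with the interaction $-(G_F/\sqrt2)(\sum_\alpha\bar\nu_{\alpha L}\gamma^\mu\nu_{\alpha L})^2$. For a parent of momentum $p$ the virtuality of the $Z$ is at most about $2\eta p^2$ in modulus, so this contact form requires
\be
\eta\ll M_Z^2/2p^2 .
\label{contact}
\ee

Let $0$ label the parent, $1$ and $2$ the final neutrinos, and $3$ the antineutrino. The helicity spinors are those of SR. If they are normalized to one, the amplitude to emit a pair of a different flavor has modulus
\be
|\mathcal A_0|=2\sqrt2\,G_F\sin\frac{\theta_{03}}2\,\sin\frac{\theta_{12}}2 ,
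\label{A0}
\ee
where $\theta_{ij}$ is the angle between two momenta. For a pair of the same flavor the direct and exchange terms are equal, by the Fierz identity and Fermi statistics. This channel counts $2^2/2=2$ times, and the three flavors give a total factor of four:
\begin{align}
\Gamma=\frac{8G_F^2}{(2\pi)^5}\int&\prod_i\dd^3p_i\;\delta^3\Big(\bm p-\sum_i\bm p_i\Big)\,\delta\Big(E-\sum_iE_i\Big)\nonumber\\
&\times(1-\cos\theta_{03})(1-\cos\theta_{12}).
\end{align}

The angles can be integrated exactly. Put $q=|\bm p-\bm p_3|$, $a=p-p_3$ and $b=p_1+p_2$, so that
\be
1-\cos\theta_{03}=\frac{q^2-a^2}{2pp_3},\quad
1-\cos\theta_{12}=\frac{b^2-q^2}{2p_1p_2}.
\ee
The direction of $\bm p_3$ contributes $2\pi q\,\dd q/pp_3$. The other two directions and the momentum delta function contribute $2\pi/qp_1p_2$. Hence
\begin{align}
\Gamma&=\frac{G_F^2}{4\pi^3p^2}\int\dd p_1\dd p_2\dd p_3\;\delta\Big(E-\sum_iE_i\Big)\,I,\label{exact}\\
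I&=\int\dd q\,(q^2-a^2)(b^2-q^2),
\end{align}
with $\max(|a|,|p_1-p_2|)\le q\le\min(b,p+p_3)$. This interval is empty if $D\equiv b-a<0$, and otherwise has length at most $D$. Thus $I=O(p^2D^3)$ everywhere. When all $p_i\ge D/2\ge0$ the interval is $[a,b]$ and
\be
I=\tfrac2{15}D^3(a^2+3ab+b^2).
\label{I}
\ee

Now write $p_i=(p+D)x_i$, with $\sum_ix_i=1$. The measure becomes $(p+D)^2\dd D\,\dd x_1\dd x_2$. At $D=0$ the argument of the delta function equals
\be
\Delta(x)=E(p)-\sum_iE(x_ip),
\ee
and its derivative with respect to $D$ is $-\sum_ix_iv(p_i)=-1+O(\eta)$. The decay therefore requires $\Delta>0$, and then $D=\Delta\,[1+O(\eta)]$. Since $|\Delta|\le2\eta p$, Eq.~(\ref{I}) applies outside a strip of width $O(\eta)$ at the boundary of the $x$ triangle, and gives $I=\frac23p^2\Delta^3[(1-x_3)^2+O(\eta)]$. We obtain
\be
\Gamma(p)=\frac{G_F^2\,p^2}{24\pi^3}\,\big\langle\Delta_+^3\big\rangle ,
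\label{master}
\ee
where $y_+=\max(y,0)$ and the average is taken with the probability measure $4(1-x_3)^2\dd x_1\dd x_2$.

The correction to $\langle\Delta_+^3\rangle$ is $O(\eta\max\Delta_+^3)$, with a constant independent of the shape of $v$. Equation~(\ref{master}) thus remains valid when $\Delta\ll\eta p$, as happens for an almost constant velocity. From now on we omit these corrections.

For a power law we recover the distribution in the $x_i$ of Ref.~\cite{collinear}. With $E^2=p^2(1+p^2/\Lambda^2)$ we find $\Gamma=K\,G_F^2p^{11}/192\pi^3\Lambda^6$, where $K=\langle(1-\sum_ix_i^3)^3\rangle=1896/5005$. This is $4/3$ of the value in Ref.~\cite{CCR}, which corresponds to three equal flavor channels. The difference is the exchange term, also included in Ref.~\cite{Ciuffoli}.

The mean number of daughters with $x_i>x$ is
\be
N(x)=(1-x)^4+2-\tfrac83x+\tfrac23x^4 .
\ee
Using it to compute $\langle\Delta\rangle$, Jensen's inequality gives, for every velocity,
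\be
\Gamma(p)\ge\frac{G_F^2p^2}{24\pi^3}\left(\int_0^p\dd k\,\big[1-N(k/p)\big]\,v(k)\right)_+^3 .
\label{jensen}
\ee
The weight $1-N$ has zero mean, so a constant added to $v$ has no effect.

\section{Optimal bounds for nondecreasing velocities}

Let us now suppose that $v$ does not decrease with the momentum. This includes superluminal power laws, their sums, steps and saturating profiles, and it allows either sign of $v-1$. Such a velocity is a constant plus a positive superposition of steps, and $\Delta$ is linear in $v$. Therefore
\be
\Delta(x)=p\int_0^p\dd v(k)\;d_{k/p}(x),\qquad \dd v\ge0,
\label{steps}
\ee
where a unit step at $k=\kappa p$ contributes
\begin{align}
d_\kappa(x)&=1-\kappa-\sum_i(x_i-\kappa)_+\nonumber\\
&=\min\{1-\kappa,\;1-x_{\max},\;x_{\min}+\kappa,\;2\kappa\}.
\label{dk}
\end{align}
To get the second line, note that $\sum_i(x_i-\kappa)_+$ is the maximum, over $j=0,\dots,3$, of the sum of the $j$ largest $x_i$ minus $j\kappa$.

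We first need the width for a single step with $\kappa\le1/3$. For symmetric functions the weight $4(1-x_3)^2$ can be replaced by $\frac43(1+\sum_ix_i^2)$. The regions in which none, one or two of the $x_i$ lie below $\kappa$ give, in this order,
\begin{align}
\langle d_\kappa^3\rangle={}&\tfrac89\kappa^3(1-3\kappa)^2\big[8+(1-3\kappa)^2\big]\nonumber\\
&+4\int_0^\kappa\!\dd s\,(\kappa+s)^3\ell\Big[1+s^2+\frac{(1-s)^2}2+\frac{\ell^2}6\Big]\nonumber\\
&+4\int_0^\kappa\!\dd x_1\!\int_0^\kappa\!\dd x_2\,(x_1+x_2)^3\Big[1+\sum_ix_i^2\Big],
\end{align}
with $\ell=1-s-2\kappa$. The result is $\langle d_\kappa^3\rangle=8\kappa^3h(\kappa)$, where
\be
h(\kappa)=1-\frac{85}{24}\kappa+\frac{173}{40}\kappa^2-\frac{317}{120}\kappa^3+\frac{1181}{840}\kappa^4 .
\ee
By Eq.~(\ref{dk}), $d_\kappa/2\kappa$ is nonincreasing in $\kappa$ at each $x$. The function $h$ falls from $h(0)=1$ to $h(1/3)=1867/8505\simeq0.22$.

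Two comparisons between steps extend this to all nondecreasing velocities. For $0<\kappa<1$ let $m_\kappa=\min(1-\kappa,2\kappa)$, which is the value of $d_\kappa$ at $x_i=1/3$. Since $\frac32m_\kappa\le1$ and $\frac12m_\kappa\le\kappa$, a term by term comparison in Eq.~(\ref{dk}) shows that
\be
\tfrac32m_\kappa\,d_{1/3}(x)\le d_\kappa(x)\le m_\kappa .
\ee
Integration with $p\,\dd v$ gives $\frac32\Delta_cd_{1/3}\le\Delta\le\Delta_c$, where $\Delta_c=E(p)-3E(p/3)=p\,[\bar v(p)-\bar v(p/3)]$. We conclude that
\begin{gather}
\Gamma(p)=C\,\frac{G_F^2\,p^5}{24\pi^3}\,\big[\bar v(p)-\bar v(p/3)\big]^3,\label{law}\\
\frac{1867}{8505}\le C\le1 .\nonumber
\end{gather}

This relation replaces Eq.~(\ref{old}). The lower constant is attained by a step at $p/3$ and the upper one is approached by a step at $k\ll p$, so neither can be improved. The quadratic power law has $C\simeq0.54$. Whatever the profile, the width determines $\bar v(p)-\bar v(p/3)$ to within a factor $1.66$. Since $\langle\Delta^3\rangle$ is comparable with $\max\Delta^3$, the omitted corrections are of relative order $\eta$ uniformly in this class.

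For the second comparison take $\kappa<1/3$ and $\kappa\le\kappa'\le1-2\kappa$. The first entry of $d_{\kappa'}$ in Eq.~(\ref{dk}) is at least $2\kappa$, and the other three are at least the corresponding entries of $d_\kappa$. Hence $d_{\kappa'}\ge d_\kappa$. Keeping only these steps in Eq.~(\ref{steps}), we find for every $k<p/3$
\be
\Gamma(p)\ge\frac{G_F^2\,p^2}{3\pi^3}\,h(k/p)\,k^3\,\big[v(p-2k)-v(k)\big]^3 .
\label{rise}
\ee
A single step just above $k$ gives equality. The width at one momentum therefore controls the group velocity over almost the whole range below it.

\section{Corrections to the weak vertex}

The amplitude~(\ref{A0}) is of order $G_F\Delta/p$. A Lorentz violating correction of order $\eta G_F$ can be as large or much larger, so it cannot be neglected. We will see that it does not interfere with $\mathcal A_0$.

Write $\mathcal A=\mathcal A_0+R$, where $R$ is the contraction of the four spinors with a tensor $T$. We allow $T$ to depend in any way on the moduli of the momenta. We assume that $T$ and its first two derivatives with respect to the directions, regarded as independent variables, are $O(\eta G_F)$. This holds for any local operator of fixed dimension whose vertex has relative size $\eta$ at momenta up to $p$.

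At fixed $p_i$ and $q$, the phase space consists of two uniformly distributed azimuths: $\psi$, of $\bm p_3$ around $\bm p$, and $\phi$, of $\bm p_1$ around $\bm q=\bm p_1+\bm p_2$. Take $\bm p$ along the $z$ axis. Let $U(\theta,\psi)$ be the $SU(2)$ rotation, about an axis in the $xy$ plane, which takes $z$ to the direction $(\theta,\psi)$. Let $\beta$ be the angle between $\bm q$ and $\bm p$, and $\alpha_{1,2}$ the angles between $\bm p_{1,2}$ and $\bm q$, so that $\alpha_1+\alpha_2=\theta_{12}$. We choose the spinors
\begin{align}
\chi_1&=U(\beta,\psi+\pi)\,U(\alpha_1,\phi)\,\chi_0,\nonumber\\
\chi_2&=U(\beta,\psi+\pi)\,U(\alpha_2,\phi+\pi)\,\chi_0,\nonumber\\
\chi_3&=U(\theta_{03},\psi)\,\chi_0,
\end{align}
where $U(\theta,\psi)\chi_0=(-e^{-i\psi}\sin\frac\theta2,\cos\frac\theta2)^T$. By the Fierz identity $\mathcal A_0$ is proportional to $\det(\chi_1,\chi_2)^*\det(\chi_0,\chi_3)$. A common rotation leaves a determinant unchanged, so that, up to a constant phase,
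\be
\mathcal A_0=|\mathcal A_0|\,e^{i(\phi-\psi)} .
\label{mode}
\ee

Let $R(s,t)$ be the correction evaluated with $\theta_{03}$ and $\beta$ multiplied by $s$, and $\alpha_1$ and $\alpha_2$ multiplied by $t$. Then $R(0,t)$ is independent of $\psi$ and $R(s,0)$ is independent of $\phi$, so neither contains the Fourier mode~(\ref{mode}). The coefficient of this mode in $R=R(1,1)$ is therefore the same as in
\begin{align}
&R(1,1)-R(1,0)-R(0,1)+R(0,0)\nonumber\\
&\quad=\int_0^1\!\dd s\!\int_0^1\!\dd t\;\partial_s\partial_tR
=O\big(\eta G_F(\theta_{03}+\beta)\,\theta_{12}\big).
\end{align}
In the region where all $x_i\ge\sqrt\eta$ one has $q\ge\sqrt\eta\,p$ and $\beta<\pi/2$. The relation $q\sin\beta=p_3\sin\theta_{03}$ then gives $\beta=O(\theta_{03}/\sqrt\eta)$, and the coefficient is $O(\sqrt\eta\,|\mathcal A_0|)$. By Parseval's identity,
\be
\int\frac{\dd\phi\,\dd\psi}{(2\pi)^2}\,|\mathcal A|^2\ge\big[1-O(\sqrt\eta)\big]\,|\mathcal A_0|^2 .
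\ee
The same holds in the channel with equal flavors. The rest of the $x$ triangle has measure $O(\sqrt\eta)$ and its contribution cannot be negative.

Thus, at leading order, \emph{the unmodified vertex gives the smallest width}, and it does so at each $x$. All our lower bounds hold for the whole class of vertices. The argument applies equally to pair emission far above threshold, one electron chirality at a time, with $e^-$ and $e^+$ interchanged in the right-handed case. Within this class, the cancellation contemplated in Ref.~\cite{BL} is impossible.

The two models of that reference provide a check. They describe pair emission at constant $v$, for which $\Delta=(v-1)p(1-x_1)$. Model~I has the usual vertex. In model~II the spatial part of the neutrino current is multiplied by $v$, which adds to the product of unit currents a term of modulus $v-1$. In the absence of interference, $I$ increases by $4p^4x_1x_2x_3(v-1)^2\Delta$, and
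\be
\frac{\Gamma_{\text{II}}}{\Gamma_{\text I}}
=1+\frac{6\int\dd^2x\;x_1x_2x_3(1-x_1)}{\int\dd^2x\,(1-x_3)^2(1-x_1)^3}=\frac{24}{17}.
\ee
An extra factor $1-x_1$ in both integrals gives $15/11$ for the ratio of energy losses. The direct calculation~\cite{BL} gives the coefficients $2/35$ and $17/420$ for the widths and $5/112$ and $11/336$ for the losses, in exact agreement.

\section{Consistency of saturating and peaked velocities}

Consider a velocity which increases up to a momentum $\Lambda_0$ and stays equal to $v_0$ above it, the case left open in Ref.~\cite{CC}. Define
\be
V=\int_0^{\Lambda_0}k\,\dd v(k)=\int_0^{\Lambda_0}\dd k\,[v_0-v(k)].
\ee
Equation~(\ref{steps}) and the monotonicity of $d_\kappa/2\kappa$ give, for $p\ge3\Lambda_0$,
\be
h(\Lambda_0/p)\,\frac{G_F^2p^2V^3}{3\pi^3}\le\Gamma(p)\le\frac{G_F^2p^2V^3}{3\pi^3}.
\label{plateau}
\ee
The width keeps growing as $p^2$, and saturates Eq.~(\ref{jensen}) for $p\gg\Lambda_0$. The mechanism is that of Ref.~\cite{Ciuffoli}: on the plateau $E=v_0p-V$, so turning one particle into three releases an energy $2V$. For a quadratic rise to $v_0-1=2.5\times10^{-5}$ at $\Lambda_0=20$\,GeV, the values used in Ref.~\cite{CC}, one has $V=0.33$\,MeV. The mean free path at 1\,TeV is then about 4\,m, so a plateau offers no escape from splitting.

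The peaked model of Ref.~\cite{CC} behaves in the opposite way. It has $v-1=\delta(k/\Lambda_0)^n$ below $\Lambda_0$ and $v-1=\delta(\Lambda_0/k)^m$ above, with $m>1$. Take $p>3\Lambda_0$ and put $\epsilon=\delta(3\Lambda_0/p)^m$. The hardest daughter carries at least $p/3$, so if $k$ is the momentum of the second hardest,
\be
\Delta\le2\epsilon k-[E(k)-k].
\ee
For $k\ge\Lambda_0$ the bracket is at least $\delta\Lambda_0/(n+1)$, which exceeds $\epsilon p\ge2\epsilon k$ at large $p$. For $k<\Lambda_0$, a positive $\Delta$ requires $k<k_*=\Lambda_0[2(n+1)\epsilon/\delta]^{1/n}$. The allowed region has area $O(k_*^2/p^2)$ and $\Delta\le2\epsilon k_*$ in it. Equation~(\ref{exact}) then gives
\be
\Gamma=O(G_F^2k_*^5\epsilon^3)=O\big(p^{-m(3+5/n)}\big).
\ee
The width tends to zero, whereas Eq.~(\ref{old}) predicts a linear growth. Splitting does not produce in this model the high-energy cutoff inferred in Ref.~\cite{CC}.

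Some condition on the shape is therefore needed if high-energy neutrinos are to constrain the variation of $v$. This can be quantified. Let $B$ be the integral of $k\,|\dd v|$ over the parts of $[0,p]$ where $v$ decreases. These parts lower $\Delta$ by at most $2B$, because $d_\kappa\le2\kappa$. Moreover $d_\kappa=2\kappa$ when all $x_i\ge\kappa$, a region of probability at least $1-20\kappa/3$. For any $v$ of bounded variation and $k<3p/20$ we thus have
\be
\Gamma\ge\frac{G_F^2p^2}{3\pi^3}\Big(1-\frac{20k}{3p}\Big)\Big(k\,[v(p-2k)-v(k)]-B\Big)_+^3 .
\label{BV}
\ee

\section{Consequences for astrophysical neutrinos}

We return to nondecreasing velocities. A detected neutrino may be the descendant of a more energetic one. This regeneration was found to be small for pair emission at constant velocity with a power law spectrum~\cite{CCR}. Here the width may grow only as $p^2$ and each decay gives three neutrinos, so we derive a bound valid for any spectrum.

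We identify energies and momenta, which is correct to relative order $\eta$. Fix $p$ and let $g(p')=1-p^2/2p'^2$ for $p'\ge p$, with $g=0$ below $p$. Let $Q$ be the sum of $p'g(p')$ over all the neutrinos and antineutrinos in the cascade. Since $g$ is nondecreasing, neither the redshift nor any decay can increase $Q$. The splitting of a particle with $p'\ge p$ lowers it by
\be
p'\sum_ix_i\,[g(p')-g(x_ip')]\ge p'g(p')\,\frac{p^2}{p'^2}\,u(x),
\ee
where $u=\sum_i\min(x_i,1-x_i)=\min\{1,2(1-x_{\max})\}$. Indeed, a term of the sum with $x_ip'<p$ equals $x_ig(p')$. Any other term equals $(p/p')^2(1-x_i^2)/2x_i$, which is at least $(p/p')^2(1-x_i)$.

At fixed $x$ one has $\partial\Delta/\partial p=v(p)-\sum_ix_iv(x_ip)\ge0$. The differential width at $p'$ is then at least $(p'/p)^2$ times that at $p$. It follows that the mean value of $Q$ obeys $\dot Q\le-\lambda Q$, with
\be
\lambda=\frac{G_F^2p^2}{24\pi^3}\,\langle u\,\Delta^3\rangle .
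\ee
As $\frac12\le g\le1$ above $p$, at most a fraction $2e^{-\lambda L}$ of the energy emitted above $p$ remains above $p$ after a travel time $L$.

To evaluate $\lambda$ we use
\be
\langle1-u\rangle=4\int_0^{1/2}\!\dd s\;s(1-2s)\Big(2-2s+\frac53s^2\Big)=\frac{13}{48},
\ee
where $s=1-x_{\max}$. Since $d_\kappa\le2\kappa$, we have $\langle u\,d_\kappa^3\rangle\ge8\kappa^3(h-13/48)$. Hence $\lambda$ satisfies Eq.~(\ref{rise}) with $h$ replaced by $h-13/48$, which exceeds $0.66$ for $k\le p/50$.

We require $\lambda L\le10$, the analogue of the criterion of Ref.~\cite{CCR}. Otherwise the source would have to be more than $10^4$ times brighter in neutrinos than it appears. For $k\le p/50$ this gives
\begin{gather}
v(p-2k)-v(k)\le\frac{V_{\max}}{k},\label{limit}\\
V_{\max}=1.9\times10^{-13}\,\text{GeV}\left(\frac{100\,\text{TeV}}p\right)^{2/3}\left(\frac{\text{Gpc}}L\right)^{1/3}.\nonumber
\end{gather}

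\begin{table}[t]
\caption{Limits from Eq.~(\ref{limit}). The last column is the scale with which $\eta$ must be compared in Eq.~(\ref{contact}). The distance of KM3-230213A is unknown and is only a reference value.}
\label{tab}
\footnotesize
\begin{ruledtabular}
\begin{tabular}{lcccc}
 & $p$ & $L$ & $V_{\max}$ (GeV) & $M_Z^2/2p^2$\\ \hline
NGC 1068 & 1.5\,TeV & 10\,Mpc & $1.5\times10^{-11}$ & $2\times10^{-3}$\\
TXS 0506+056 & 183\,TeV & 1\,Gpc & $1.3\times10^{-13}$ & $1\times10^{-7}$\\
KM3-230213A & 100\,PeV & 1\,Gpc & $1.9\times10^{-15}$ & $4\times10^{-13}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} shows three applications. For NGC~1068 we take the lower end of the observed energy range~\cite{NGC} and a low value of the distance~\cite{Padovani}. For IceCube-170922A we take the 90\% confidence lower limit on the energy and round down the travel time from TXS~0506+056, at redshift $z=0.34$~\cite{TXS}. The entry for KM3-230213A~\cite{KM3} is only indicative, since it needs both an assumed distance and a very small $\eta$. The second row gives
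\be
0\le v(180\,\text{TeV})-v(k)\le1.3\times10^{-13}\,\frac{\text{GeV}}k
\label{txs}
\ee
for all $k\le1$\,TeV.

Let us compare this with times of flight. Accelerators give $|v-1|\lesssim2\times10^{-6}$ at 17\,GeV~\cite{OPERA}, and SN1987A gives $|v-1|\lesssim2\times10^{-9}$ at 10\,MeV~\cite{Longo}. The coincidence of IceCube-170922A with a flare~\cite{timing} gives $1.13\times10^{-10}$ for the average of $v-1$ along the path, allowing for a lag of 175 days over a comoving distance $r\simeq1.3$\,Gpc. Together, these results confine a nondecreasing velocity to a band of width $2\times10^{-9}$ between 10\,MeV and 180\,TeV, well within the condition~(\ref{contact}). Equation~(\ref{txs}) narrows the band by a factor of 150 above 10\,MeV, of $1.5\times10^4$ above 1\,GeV, and of more than $2\times10^5$ above 17\,GeV.

If the event was a primary neutrino, its timing can also be transferred to low energies. Let $p$ be its detected momentum, $p'=(1+z)p$ its momentum along the path, and $k=10$\,MeV. We require $\int\Gamma\,\dd t\le10$, with $\dd t=\dd r/(1+z)$. Equation~(\ref{rise}) and Jensen's inequality then bound the average over $r$ of $v(p'-2k)-v(k)$ by $1.3\times10^{-11}$. Replacing $v(p'-2k)$ by $v(p')$ changes this average by at most $4\eta k/(pH_0r)<10^{-6}\eta$, because $|\dd p'/\dd r|\ge pH_0$. The average of $v(p')$ is what the time of flight measures. Using monotonicity for the remaining momenta, we obtain
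\be
|v(k)-1|\lesssim1.3\times10^{-10},\quad10\,\text{MeV}\le k\le180\,\text{TeV}.
\ee
The superluminal side follows from timing and monotonicity alone. The subluminal side needs splitting, and is fifteen times stronger than the SN1987A limit at the energy of the supernova itself.

\section{Concluding remarks}

Neutrino splitting measures how the velocity varies with the momentum. Equation~(\ref{master}) gives the width for any profile, and Eqs.~(\ref{law}) and~(\ref{rise}) are optimal for the nondecreasing ones. The lower bounds are unaffected by small changes of the weak vertex. They allow neutrinos of hundreds of TeV to constrain the velocity at energies seven orders of magnitude lower.

For a pure power law, our only change to existing calculations is the factor $4/3$ in the splitting width. If the dispersion relation of the electron is known, pair emission gives much stronger limits on a superluminal velocity~\cite{Wang,CCR}, and the stability of electrons constrains a subluminal one~\cite{Bustamante}. Equation~(\ref{limit}) does not need that information.

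The numerical limits rest on the source associations, whose significance is about $3\sigma$ for TXS~0506+056 and $4.2\sigma$ for NGC~1068. They follow from an attenuation criterion, on which they depend through a cube root, and are not confidence intervals. They assume Eq.~(\ref{contact}) for the detected neutrinos and their possible ancestors; beyond that range the $Z$ propagator must be restored. They also assume that the velocity is nondecreasing down to zero momentum, and Eq.~(\ref{BV}) shows how much is lost otherwise. Neutrino masses shift $\Delta$ by terms of order $m_\nu^2/p$, more than ten orders of magnitude below $V_{\max}$.

Finally, we have taken the same dispersion relation for all flavors and for antineutrinos, together with additive conservation laws. CPT-odd corrections and deformed relativistic kinematics are not covered by these limits.

\begin{thebibliography}{99}

\bibitem{CG99} S.~Coleman and S.~L.~Glashow, Phys.\ Rev.\ D {\bf 59}, 116008 (1999).

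\bibitem{CG11} A.~G.~Cohen and S.~L.~Glashow, Phys.\ Rev.\ Lett.\ {\bf 107}, 181803 (2011).

\bibitem{Mattingly} D.~M.~Mattingly, L.~Maccione, M.~Galaverni, S.~Liberati and G.~Sigl, JCAP {\bf 02}, 007 (2010).

\bibitem{Maccione} L.~Maccione, S.~Liberati and D.~M.~Mattingly, arXiv:1110.0783.

\bibitem{CC} J.~M.~Carmona and J.~L.~Cort\'es, arXiv:1110.0430.

\bibitem{Ciuffoli} E.~Ciuffoli, J.~Evslin, X.~Bi and X.~Zhang, arXiv:1112.3551.

\bibitem{Somogyi} G.~Somogyi, I.~N\'andori and U.~D.~Jentschura, arXiv:1904.10505.

\bibitem{collinear} J.~M.~Carmona, J.~L.~Cort\'es, J.~J.~Relancio and M.~A.~Reyes, arXiv:2210.02222.

\bibitem{Li} M.~Li, D.~Liu, J.~Meng, T.~Wang and L.~Zhou, arXiv:1111.3294.

\bibitem{Mazon} J.~M.~Carmona, J.~L.~Cort\'es and D.~Maz\'on, arXiv:1203.2585.

\bibitem{Stecker} F.~W.~Stecker, S.~T.~Scully, S.~Liberati and D.~Mattingly, arXiv:1411.5889.

\bibitem{CCR} J.~M.~Carmona, J.~L.~Cort\'es and M.~A.~Reyes, arXiv:2512.08523.

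\bibitem{Sasse} R.~Sasse, R.~Guedes Lang and R.~C.~dos Anjos, arXiv:2609.12120.

\bibitem{BL} F.~Bezrukov and H.~M.~Lee, arXiv:1112.1299.

\bibitem{NGC} IceCube Collaboration, Science {\bf 378}, 538 (2022).

\bibitem{Padovani} P.~Padovani \emph{et al.}, arXiv:2405.20146.

\bibitem{TXS} IceCube Collaboration \emph{et al.}, Science {\bf 361}, eaat1378 (2018).

\bibitem{KM3} KM3NeT Collaboration, Nature {\bf 638}, 376 (2025).

\bibitem{OPERA} OPERA Collaboration, JHEP {\bf 01}, 153 (2013).

\bibitem{Longo} M.~J.~Longo, Phys.\ Rev.\ D {\bf 36}, 3276 (1987).

\bibitem{timing} J.~Ellis \emph{et al.}, arXiv:1807.05155; S.~Boran, S.~Desai and E.~O.~Kahya, arXiv:1807.05201; R.~Laha, arXiv:1807.05621; J.-J.~Wei \emph{et al.}, arXiv:1807.06504.

\bibitem{Wang} K.~Wang \emph{et al.}, arXiv:2009.05201.

\bibitem{Bustamante} M.~Bustamante, J.~M.~Carmona, J.~L.~Cort\'es, A.~Gkioni and M.~A.~Reyes, arXiv:2607.01339.

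\end{thebibliography}

\end{document}
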